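\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[A short proof of Dill's retraction theorem]{A short proof of Dill's retraction theorem for connected commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dill proved that, over a field of characteristic $0$, there is exactly one functorial retraction from pointed morphisms between connected commutative algebraic groups to homomorphisms, and that it is additive. We give a short proof that needs neither antiaffine groups nor the Rosenlicht decomposition. The retraction sends a pointed morphism to the only homomorphism that has the same effect on semiabelian quotients and the same linear term on unipotent parts. The argument also yields Dill's description of all morphisms out of a group without unipotent direct factors.
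\end{abstract}

\maketitle

Throughout this note, $K$ is an arbitrary field of characteristic $0$ and a \emph{group} is a connected commutative algebraic group over $K$. A morphism of $K$-varieties between two groups is \emph{pointed} if it sends $0$ to $0$. Groups and their homomorphisms form a category $\mathfrak{C}$, groups and pointed morphisms form a larger category $\mathfrak{D}$, and we write $\mathcal{F}: \mathfrak{C} \to \mathfrak{D}$ for the inclusion.

Our aim is a simpler proof of the following result, which is Theorem 1 in \cite{Dill}. Dill credits the existence statement and the construction behind it to B. Kahn, and the proof of uniqueness and additivity to a referee. We know of no proof in the literature other than that one.

\begin{thm}\label{thm:main}
Exactly one functor $\mathcal{G}: \mathfrak{D} \to \mathfrak{C}$ satisfies $\mathcal{G} \circ \mathcal{F} = \id_{\mathfrak{C}}$. It is additive: $\mathcal{G}(\phi_1+\phi_2) = \mathcal{G}(\phi_1) + \mathcal{G}(\phi_2)$ for any two pointed morphisms $\phi_1, \phi_2: G \to H$.
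\end{thm}

As a by-product, we will recover in a few lines the explicit description of morphisms given in Theorem 8 in \cite{Dill} (see Theorem \ref{thm:explicit} below).

In \cite{Dill}, the homomorphism $\mathcal{G}(\phi)$ is glued together from its values on an antiaffine, a toric, and a unipotent subgroup. On the last of these it is the linear term of $\phi$, and we take this idea from there. Instead of gluing, we call two pointed morphisms equivalent if they have the same linear term on unipotent parts and induce the same map on semiabelian quotients, and we show that each equivalence class contains exactly one homomorphism. When the target is a vector group, the morphism factors through an affine group, on which the homomorphism can be written down. A fibre product reduces the general case to this one. Functoriality and additivity are then automatic, and uniqueness follows by restricting one polynomial map in two variables to the axes and to the diagonal.

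The next proposition lists the classical facts that we need and fixes notation. A \emph{vector group} is a group isomorphic to some $\mathbb{G}_a^n$, and a \emph{semiabelian variety} is an extension of an abelian variety by a torus.

\begin{prop}\label{prop:facts}
Let $G$ be a group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ has a largest vector subgroup $G_u$, and $\overline{G} := G/G_u$ is a semiabelian variety. We denote the quotient homomorphism by $q_G: G \to \overline{G}$. If $G$ is affine, then $G = T \times G_u$ for a torus $T$.
\item Homomorphisms between vector groups are linear. Homomorphisms between a vector group and a semiabelian variety, in either direction, are zero.
\item Every pointed morphism from $G$ to a semiabelian variety is a homomorphism.
\item Under the action of $G$ by translation, $\mathcal{O}(G)$ is a union of finite-dimensional algebraic representations of $G$.
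\end{enumerate}
\end{prop}

Parts (a) and (b) come from Chevalley's theorem and the structure of commutative affine groups; see Theorems 2.3 and 2.4, Proposition 2.5, and the beginning of Section 2.2 in \cite{BrionIsog}. Part (d) is proved as for affine groups, from $\mathcal{O}(G \times G) = \mathcal{O}(G) \otimes_K \mathcal{O}(G)$; see Section 2.3 in \cite{Brion17}. Part (c) is Theorem 3 in \cite{Rosenlicht61}; see also Lemma 5.4.8 and Remark 5.4.9(i) in \cite{Brion17}. It follows at once from the familiar cases in which the target is an abelian variety or a torus. Indeed, $\phi(x+y)-\phi(x)-\phi(y)$ takes values in a torus by the first case, so it is a homomorphism on $G \times G$ by the second, and it vanishes on both factors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The letters (a)--(d) refer to Proposition \ref{prop:facts}. Let $\phi: G \to H$ be a pointed morphism. By (c) and (b), $q_H \circ \phi$ is a homomorphism that vanishes on $G_u$. So $\phi$ induces a homomorphism $\overline{\phi}: \overline{G} \to \overline{H}$ and restricts to a polynomial map $G_u \to H_u$ without constant term. Let $\phi_u: G_u \to H_u$ be the linear term of this polynomial map. For pointed morphisms $\phi, \psi: G \to H$, we write
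\[ \phi \sim \psi \quad \text{if} \quad \overline{\phi} = \overline{\psi} \ \text{ and } \ \phi_u = \psi_u. \]
Both $\phi \mapsto \overline{\phi}$ and $\phi \mapsto \phi_u$ respect sums, differences, and compositions, so the equivalence relation $\sim$ is compatible with these operations.

\begin{claim}
Every pointed morphism $\phi: G \to H$ is equivalent to exactly one homomorphism.
\end{claim}

The difference $\delta$ of two equivalent homomorphisms takes values in $H_u$ since $\overline{\delta} = 0$. Its restriction to $G_u$ is linear, hence equal to $\delta_u = 0$. Thus $\delta$ comes from a homomorphism $\overline{G} \to H_u$ and is zero by (b). This proves the uniqueness in the claim.

For existence, suppose first that $H = \mathbb{G}_a^n$. By (d), the coordinates $f_1, \dots, f_n$ of $\phi$ lie in a finite-dimensional subrepresentation $M \subset \mathcal{O}(G)$. The image of $\rho: G \to \GL(M)$ is an affine group $L$, so $L = T \times L_u$ by (a). Since $f_i(x) = (\rho(x)f_i)(0)$, we obtain a factorization
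\begin{equation}\label{eq:factor}
\phi: G \xrightarrow{\ \rho\ } L = T \times L_u \xrightarrow{\ \chi\ } H, \qquad \chi(g) = \big((gf_1)(0), \dots, (gf_n)(0)\big),
\end{equation}
into a surjective homomorphism and a pointed morphism. Let $\pi: L \to L_u$ be the projection. As $\overline{H} = 0$, we have $\chi \sim \chi_u \circ \pi$. Hence $\phi$ is equivalent to the homomorphism $\chi_u \circ \pi \circ \rho$.

Now let $H$ be arbitrary. Because $q_H \circ \phi$ is a homomorphism,
\[ E = \{(x,y) \in G \times H : q_H(y) = q_H(\phi(x))\} \]
is an algebraic subgroup of $G \times H$. Let $p_1: E \to G$ and $p_2: E \to H$ be the projections and set $r = p_2 - \phi \circ p_1$. Then $(p_1,r): E \to G \times H_u$ is an isomorphism of varieties with inverse $(x,v) \mapsto (x,\phi(x)+v)$. So $E$ is connected, and $p_1$ is the quotient of $E$ by $\{0\} \times H_u$. By the case just treated, $r$ is equivalent to a homomorphism $\ell: E \to H_u \subset H$, and therefore
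\begin{equation}\label{eq:key}
p_2 - \ell \ \sim \ p_2 - r \ = \ \phi \circ p_1.
\end{equation}
The right-hand side vanishes on $\{0\} \times H_u$. By the uniqueness in the claim, so does the homomorphism on the left. Thus $p_2 - \ell = \psi \circ p_1$ for a homomorphism $\psi: G \to H$. Composing \eqref{eq:key} with the pointed section $(\id_G,\phi): G \to E$ of $p_1$ gives $\psi \sim \phi$, and the claim is proved.

Define $\mathcal{G}(\phi)$ to be the homomorphism equivalent to $\phi$. Then $\mathcal{G}$ fixes homomorphisms, and it respects compositions and sums because $\sim$ does.

Finally, let $\mathcal{G}': \mathfrak{D} \to \mathfrak{C}$ be any functor with $\mathcal{G}' \circ \mathcal{F} = \id_{\mathfrak{C}}$. It fixes objects and homomorphisms, and so it commutes with composition by a homomorphism on either side. Given a pointed morphism $\phi: G \to H$, we must show that the homomorphism $\psi = \mathcal{G}'(\phi)$ is equivalent to $\phi$. By (c), we have $q_H \circ \psi = \mathcal{G}'(q_H \circ \phi) = q_H \circ \phi$, that is, $\overline{\psi} = \overline{\phi}$. Next, fix $v \in G_u(K)$ and write $\phi(tv) = tP(t)$, where $P: \mathbb{G}_a \to H_u$ is a polynomial map with $P(0) = \phi_u(v)$. The pointed morphism
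\[ F: \mathbb{G}_a^2 \to H, \qquad F(x,y) = xP(y), \]
restricts to homomorphisms on the two axes: $F(x,0) = x\phi_u(v)$ and $F(0,y) = 0$. The homomorphism $\mathcal{G}'(F)$ has the same restrictions, so $\mathcal{G}'(F)(x,y) = x\phi_u(v)$. Since $t \mapsto tv$ and $t \mapsto (t,t)$ are homomorphisms, applying $\mathcal{G}'$ to the identity $\phi(tv) = F(t,t)$ gives $\psi(tv) = t\phi_u(v)$. Hence $\psi_u = \phi_u$, and $\mathcal{G}' = \mathcal{G}$.
\end{proof}

In particular, we recover Corollary 3 in \cite{Dill}, by the same deduction as there:

\begin{cor}\label{cor:main}
Two connected commutative algebraic groups over $K$ with isomorphic underlying $K$-varieties are isomorphic.
\end{cor}

For what the underlying variety reveals about an algebraic group that need not be commutative, we refer to Popov's article \cite{Popov}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\phi$ is an isomorphism of varieties, then $\phi - \phi(0)$ is an isomorphism in $\mathfrak{D}$, and $\mathcal{G}$ carries it to an isomorphism in $\mathfrak{C}$.
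\end{proof}

\begin{rmk}
The proof in \cite{Dill} also rests on (a), (b), and the abelian and toric cases of (c), the latter for affine domains. In addition, it uses the largest antiaffine subgroup $G_{\mathrm{ant}}$, the Rosenlicht decomposition $G = G_{\mathrm{aff}} + G_{\mathrm{ant}}$, and the rigidity of morphisms out of antiaffine groups (Proposition 3.1(i) and Lemma 1.5(i) in \cite{Brion09}). It then has to check that three homomorphisms fit together along $G_{\mathrm{aff}} \cap G_{\mathrm{ant}}$. For uniqueness, it first proves that every retraction is additive and then treats the three subgroups in turn. We avoid all of this by applying (c) to arbitrary domains and by using the elementary fact (d).

Both devices in our existence proof are standard in themselves. The factorization \eqref{eq:factor} is the usual argument that affine algebraic groups are linear, and $E$ is the pull-back to $G$ of the extension $0 \to H_u \to H \to \overline{H} \to 0$, as in Chapter VII of \cite{Serre}. Testing a retraction by composing with homomorphisms is also the method of the referee's argument in \cite{Dill}. The map $F$ replaces the reduction to monomials and the scaling argument used there.
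\end{rmk}

We conclude with Theorem 8 in \cite{Dill}. We state it for pointed morphisms, since an arbitrary morphism becomes pointed after a unique translation.

\begin{thm}\label{thm:explicit}
Let $\phi: G \to H$ be a pointed morphism of groups, and assume that no non-zero vector group is a direct factor of $G$. Then
\[ \phi = \psi + \chi \circ \rho \]
for a homomorphism $\psi: G \to H$, a homomorphism $\rho$ from $G$ to a torus $T$, and a pointed morphism $\chi: T \to H_u$. In every such decomposition, $\psi = \mathcal{G}(\phi)$. Moreover, $\phi$ is an isomorphism of varieties precisely when $\psi$ is an isomorphism of groups.
\end{thm}

\begin{proof}
Set $\psi = \mathcal{G}(\phi)$. Since $\phi - \psi \sim 0$, this difference takes values in $H_u$. So it factors as in \eqref{eq:factor}, with $\rho: G \to T \times L_u$ surjective. Let $\sigma: G \to L_u$ be the second component of $\rho$. The vector group $L_u/\sigma(G_u)$ is a quotient of $\overline{G}$, hence zero by Proposition \ref{prop:facts}(b). The linear map $\sigma|_{G_u}$ therefore has a linear section, and $G \simeq L_u \times \ker \sigma$. Our assumption forces $L_u = 0$, which gives the decomposition.

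Any pointed morphism $\chi$ from a torus $T$ to $H_u$ is equivalent to $0$, because $T_u = 0$ and $\overline{H_u} = 0$. So in any decomposition as in the statement we have $\psi \sim \phi$, that is, $\psi = \mathcal{G}(\phi)$.

If $\phi$ is an isomorphism, then so is $\psi$ by functoriality. Conversely, if $\psi$ is an isomorphism, then $\psi^{-1} \circ \phi = \id_G + \nu$ with $\nu = \psi^{-1} \circ \chi \circ \rho$. The morphism $\nu$ takes values in $G_u$, and it is invariant under translation by $G_u$ since $\rho(G_u) = 0$. Hence $\id_G - \nu$ is inverse to $\id_G + \nu$, and $\phi$ is an isomorphism.
\end{proof}

\end{document}
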